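# A short proof of the Gröbner basis theorem for $(x_1^{m_1},\dots,x_n^{m_n},(x_1+\dots+x_n)^k)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jonsson Kling, Lundqvist, Mohammadi and Orth determined the reduced Gröbner bases of the ideal generated by powers of the variables and a power of their sum $\ell$. We prove their theorem in full from two short lemmas. The first obtains each basis element of degree $d$, other than the pure powers, by applying a differential operator of order $d-k$ to $\ell^d$. The second certifies each standard monomial by a single product of linear forms. The proof uses no lattice paths, Hilbert series, binomial summation identities or Lefschetz properties, and it treats all monomial orders at once.

## 1. The theorem

Let $K$ be a field of characteristic zero. Fix integers $n,k\ge 1$ and $m_1,\dots,m_n\ge 2$, and put

$$R=K[x_1,\dots,x_n],\qquad \ell=x_1+\dots+x_n,\qquad P=(x_1^{m_1},\dots,x_n^{m_n}),\qquad I=P+(\ell^k).$$

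Let $a_i=m_i-1$ and $a=(a_1,\dots,a_n)$. For $t\in\mathbb Z_{\ge0}^n$ write $x^t=\prod x_i^{t_i}$, $|t|=\sum t_i$ and $t!=\prod t_i!$. Vectors are compared coordinatewise, so $r\le t$ means that $x^r$ divides $x^t$, and $t\le a$ means that $x^t\notin P$. Define

$$h_j(t)=k+\sum_{i<j}(a_i-2t_i).$$

**Definition.** A vector $s\le a$ is *$j$-tight* if $s_j=h_j(s)>0$ and $s_i=0$ for all $i>j$. It is *$j$-critical* if, in addition, there is no $i$-tight vector $r\le s$ with $i<j$. We omit the index $j$ when it is not needed.

For a $j$-tight vector $s$, expand

$$\sum_{u\le(s_1,\dots,s_{j-1},0,\dots,0)}\left(\prod_{i<j}\frac{s_i!}{u_i!}\binom{a_i-u_i}{s_i-u_i}\right)\frac{s_j!}{(|s|-|u|)!}\;x^u\,(x_j+\dots+x_n)^{|s|-|u|}\tag{1}$$

and delete the terms that lie in $P$. Call the result $g_s$.

**Theorem** (Jonsson Kling, Lundqvist, Mohammadi, Orth [3]). *For every monomial order with $x_1\succ\dots\succ x_n$, the reduced Gröbner basis of $I$ is*

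$$G=\{x_j^{m_j}: m_j\le k+a_1+\dots+a_{j-1}\}\ \cup\ \{g_s: s\text{ critical}\}.$$

This is Theorem 1.1 of [3], in the precise form of Theorems 4.8 and 4.11 there. The appendix matches the two notations.

### Previous work

Bergeron, Mootoo and Vyas [1] found the lexicographic Gröbner basis when all $m_i=2$ and $k=1$. Booth, Singh and Vraciu [2] found the reverse lexicographic initial ideal when $m_1=\dots=m_n=k\in\{2,3\}$. Jonsson Kling, Lundqvist, Mohammadi, Orth and Sáenz-de-Cabezón [4] proved the theorem when all $m_i=2$.

To my knowledge, the only proof of the general case is that of [3]. It has four parts.

1. It shows $g_s\in I$ by writing down an explicit cofactor of $\ell^k$ and comparing coefficients with an inclusion–exclusion identity (items 4.1–4.4 of [3]).
2. It finds the initial ideal by encoding monomials as lattice paths, counting these by reflection in a piecewise linear curve, and comparing the count with a lower bound for the Hilbert series (3.1–3.14 and 4.5).
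3. It proves minimality and reducedness by further geometric analysis of the paths (3.15–3.19 and 4.7).
4. It transfers the result from the reverse lexicographic order to other orders (4.9 and 4.11).

### What is new

The statement is due to [3], and the contribution here is the proof. The main new observation is the identity

$$g_s\equiv\frac{s!}{|s|!}\,\prod_{i<j}\binom{a_i-x_i\partial_i}{a_i-s_i}\;\ell^{|s|}\pmod P,\qquad \partial_i=\frac{\partial}{\partial x_i}.\tag{2}$$

Tightness says exactly that this operator has order $|s|-k$, so part 1 reduces to the product rule. Part 2 is replaced by a greedy construction of one polynomial annihilated by $I$ for each standard monomial. Part 3 becomes one chain of inequalities, and part 4 is not needed.

The polynomials in the greedy construction are of a classical kind. Products of differences of variables are used in [1], in the form of Specht polynomials, for the case $m_i=2$, $k=1$. In homogenized form they underlie the description of the inverse system of $n+1$ powers of linear forms in [6, §3]. We borrow this idea, but we use no result from these papers or from [3].

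## 2. The proof

Fix a monomial order with $x_1\succ\dots\succ x_n$. If $s$ is $j$-tight, adding $s_1+\dots+s_{j-1}$ to both sides of $s_j=h_j(s)$ gives

$$|s|=k+\sum_{i<j}(a_i-s_i).\tag{3}$$

**Lemma 1.** *Let $s$ be $j$-tight. Then $g_s$ lies in $I$ and is monic with leading monomial $x^s$. Every monomial $x^t$ of $g_s$ satisfies*

$$t\le a,\qquad |t|=|s|,\qquad t_i\le s_i\ \text{ for all } i<j.\tag{4}$$

*Proof.* Expanding (1) by the multinomial theorem gives

$$g_s=\sum_{t\text{ satisfying (4)}}\ \frac{s!}{t!}\prod_{i<j}\binom{a_i-t_i}{a_i-s_i}\,x^t .\tag{5}$$

The coefficient of $x^s$ is $1$. Given $t$ as in (4), cancel $x_1^{t_1}\cdots x_{j-1}^{t_{j-1}}$ from $x^t$ and from $x^s$. This leaves a monomial $v$ in $x_j,\dots,x_n$ and a monomial $w$ in $x_1,\dots,x_j$, of the same degree $e$. Since $v\preceq x_j^e\preceq w$, we have $x^t\preceq x^s$.

It remains to show that $g_s\in I$. Put $d=|s|$ and consider the polynomial

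$$\varphi(z_1,\dots,z_n)=\prod_{i<j}\binom{a_i-z_i}{a_i-s_i}.$$

By (3), it has degree $d-k$. The commuting operators $\theta_i=x_i\partial_i$ satisfy $\theta_ix^t=t_ix^t$, so

$$\frac{s!}{d!}\,\varphi(\theta)\,\ell^d=\sum_{|t|=d}\frac{s!}{t!}\,\varphi(t)\,x^t .$$

If $s_i<t_i\le a_i$ for some $i<j$, then $\varphi(t)=0$. Hence the right side agrees with (5) modulo $P$, which proves (2). By the product rule, each $\theta_i$ sends multiples of $\ell^c$ to multiples of $\ell^{c-1}$, for $c\ge1$. Therefore $\varphi(\theta)\ell^d$ is a multiple of $\ell^{d-(d-k)}=\ell^k$, and $g_s\in I$. ∎

Call $t$ a *ballot vector* if $t\le a$ and $t_j<h_j(t)$ for $j=1,\dots,n$.

**Lemma 2.** *If $t$ is a ballot vector, then $x^t$ is not the leading monomial of any element of $I$.*

*Proof.* Start with a bag containing $k-1$ copies of $0$. For $j=1,\dots,n$ in turn:

- remove any $t_j$ items from the bag, and for each removed item $y$ write down the factor $x_j-y$;
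- then put $a_j-t_j$ copies of $x_j$ into the bag.

This is possible because, just before step $j$, the bag holds $h_j(t)-1\ge t_j$ items. Let $F_t$ be the product of all the factors written down.

The variable $x_i$ occurs in the $t_i$ factors of step $i$ and in at most $a_i-t_i$ later factors. So $F_t$ has degree at most $a_i$ in $x_i$, and $\partial_i^{m_i}F_t=0$.

Next, $F_t$ is a product of differences of variables times a monomial of degree at most $k-1$. The derivation $\partial_1+\dots+\partial_n$ kills each difference, so $(\partial_1+\dots+\partial_n)^kF_t=0$.

It follows that $f(\partial_1,\dots,\partial_n)F_t=0$ for every $f\in I$. Taking the constant term, and writing $[x^r]$ for the coefficient of $x^r$, we get

$$\sum_r r!\cdot[x^r]f\cdot[x^r]F_t=0\qquad\text{for all }f\in I.\tag{6}$$

In each factor $x_j-y$, the item $y$ is $0$ or a variable $x_i$ with $i<j$. So the *smallest* monomial of that factor is $x_j$, and the smallest monomial of $F_t$ is $x^t$. If $x^t$ were also the *largest* monomial of some $f\in I$, the sum in (6) would have exactly one nonzero term. This is impossible. ∎

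*Proof of the Theorem.* By Lemma 1, $G$ consists of monic elements of $I$. Two facts follow directly from the definitions.

- **(A)** For every tight $s$ there is a critical $r\le s$. Indeed, take an $i$-tight $r\le s$ with $i$ minimal.
- **(B)** We have $x_j^{m_j}\notin G$ if and only if some divisor of $x_j^{m_j}$ has a tight exponent vector. Indeed, the only candidate is $x_j^{h_j(0)}$, and both conditions say that $h_j(0)<m_j$.

*$G$ is a Gröbner basis.* By Lemma 2, it suffices to show that if $t$ is not a ballot vector, then the leading monomial of some element of $G$ divides $x^t$. If $t_j\ge m_j$ for some $j$, this follows from (B) and (A).

Otherwise $t\le a$, and there is a least $j$ with $t_j\ge h_j(t)$. Then $h_j(t)>0$, because $h_1(t)=k$ and, for $j>1$,

$$h_j(t)=\bigl(h_{j-1}(t)-t_{j-1}\bigr)+\bigl(a_{j-1}-t_{j-1}\bigr)>0.\tag{7}$$

So $(t_1,\dots,t_{j-1},h_j(t),0,\dots,0)\le t$ is $j$-tight, and (A) applies.

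*$G$ is reduced.* We must show that no monomial of an element of $G$ is divisible by the leading monomial of another element. For the pure powers in $G$, this follows from (B).

Now let $s$ be $j$-critical and let $x^t$ be a monomial of $g_s$. No $x_i^{m_i}$ divides $x^t$, since $t\le a$. Suppose that $r\le t$ is $q$-critical. We show that $r=s$.

By (4), $r_i\le s_i$ for all $i<j$. If $q<j$, this gives $r\le s$, contradicting that $s$ is critical. So $q\ge j$, and (3) gives

$$|r|=k+\sum_{i<q}(a_i-r_i)\ \ge\ k+\sum_{i<j}(a_i-s_i)=|s|=|t|\ \ge\ |r| .$$

Equality holds throughout. Hence $r_i=s_i$ for $i<j$, and $r_i=a_i$ for $j\le i<q$. If $q=j$, then $r_j=h_j(r)=h_j(s)=s_j$. If $q>j$, then $r_j=a_j\ge s_j$. In both cases $r\ge s$, and $|r|=|s|$ forces $r=s$. ∎

## 3. An example and some consequences

Nothing in this section is needed for the proof.

**Example.** Take $(m_1,\dots,m_4)=(3,2,2,3)$ and $k=2$. The vector $s=(1,1,1,0)$ is $3$-critical, with $\varphi=2-z_1$. Identity (2) reads

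$$g_s\equiv\tfrac16(2-\theta_1)\ell^3=\tfrac16\,\ell^2(2\ell-3x_1)\pmod P.$$

Thus

$$g_s=x_1x_2x_3+x_1x_2x_4+x_1x_3x_4+2x_2x_3x_4+\tfrac12x_1x_4^2+x_2x_4^2+x_3x_4^2,$$

in agreement with [3, Example 4.12]. The vector $t=(1,0,1,1)$ is a ballot vector, and $F_t=x_1(x_3-x_2)(x_4-x_1)$ certifies that $x_1x_3x_4$ is a standard monomial.

Below, put $D_j=a_1+\dots+a_j$ and $D=D_n$.

**Standard monomials.** The proof shows that $x^t$ lies outside the initial ideal of $I$ exactly when $t$ is a ballot vector. For such $t$, the computation (7) with $j=n+1$ gives $h_{n+1}(t)>0$, that is,

$$2|t|<k+D.\tag{8}$$

**The strong Lefschetz property.** As in [3], the theorem of Stanley [5] and Watanabe [7] is a consequence. Let $A=R/P$ and $0\le d<D/2$, and take $k=D-2d$. By (8), $R/I$ vanishes in degree $D-d$. So multiplication by $\ell^{D-2d}$ maps $A_d$ onto $A_{D-d}$. The bijection $t\mapsto a-t$ shows that these spaces have the same dimension, so the map is an isomorphism.

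**The degree determines the last variable.** For a $j$-tight vector $s$, equation (3) says that $2|s|=k+D_{j-1}+s_j$. Hence

$$k+D_{j-1}<2|s|\le k+D_j,$$

so $|s|$ determines $j$. This is [3, Proposition 4.20(i)], proved there by a four-case analysis.

**Large positive characteristic.** Lemma 1 only divides by factorials of integers at most $|s|\le(k+D)/2$. Lemma 2 only needs $t!\ne0$ for ballot vectors $t$, and these satisfy (8). So the theorem and its proof hold unchanged over any field of characteristic $p>(k+D)/2$.

## Appendix: comparison with the notation of [3]

Definition 3.18 of [3] imposes the equation

$$s_j=2(s_1+\dots+s_j)-k-\sum_{i<j}m_i+(j-1),$$

which rearranges to $s_j=h_j(s)$. So our $j$-tight vectors are the exponent vectors of the monomials in $\overline{\mathrm{Crit}}_{n,\mathbf m,k,j}\cap K[x_1,\dots,x_j]$. These monomials generate the same ideal as $\overline{\mathrm{Crit}}_{n,\mathbf m,k,j}$.

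The set $\mathrm{Crit}_{n,\mathbf m,k,j}$ is obtained from them by removing $\bigl(\bigcup_{i<j}\overline{\mathrm{Crit}}_{n,\mathbf m,k,i}\bigr)$. We read these parentheses as the generated ideal, which is how the definition is used in the proof of [3, Theorem 3.19]. Removing only the set-theoretic union would not work: for $\mathbf m=(3,3,3)$ and $k=1$ it would keep $x_1^2x_3$, a proper multiple of the leading monomial $x_1$ of $\ell$. Thus $\mathrm{Crit}_{n,\mathbf m,k,j}=\{x^s: s\text{ is $j$-critical}\}$.

Formula (1), with the terms in $P$ deleted, is the formula of [3, Theorem 4.8]. The summary in [3, Theorem 1.1] prints $n$ for $j$ in the coefficient and leaves the deletion implicit.
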